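\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\title{A short proof that Smale's mean value constant is 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smale showed in 1981 that a nonlinear complex polynomial $p$ with $p(0)=0$ and $p'(0)\ne0$ has a critical point $c$ with $|p(c)/c|\le4|p'(0)|$. Goel has recently proved that the best constant in degree $d$ tends to $4$ as $d\to\infty$. We give a short proof of Goel's theorem. The examples come from two explicit functions on the unit disc, a M\"obius image of a starlike function and a polynomial in a root of the Koebe function. Their properties follow from the starlikeness criterion and Bernoulli's inequality, and Runge's theorem converts them into polynomials of every large degree.
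\end{abstract}

\maketitle

{\footnotesize\leftskip=3pc\rightskip=3pc\noindent\textbf{AI Disclosure.} An AI model (Claude) found this proof and wrote this note. The proof has not been formally verified.\par}

\section{Introduction}

For a polynomial $p$ of degree at least $2$ with $p(0)=0$ and $p'(0)\ne0$, write
\[
S(p):=\min_{p'(c)=0}\left|\frac{p(c)}{c\,p'(0)}\right|.
\]
Denote by $K(d)$ the supremum of $S(p)$ in degree $d$, and by $K^*:=\sup_{d\ge2}K(d)$ \emph{Smale's mean value constant}. Smale \cite{Smale} obtained the bounds $1\le K^*\le4$ and asked whether the lower one is the true value. In fact the upper one is, and the purpose of this note is to give a short proof.

\begin{theorem}[Goel \cite{Goel}]\label{thm:main}
$\displaystyle K^*=\lim_{d\to\infty}K(d)=4$.
\end{theorem}

\subsection*{Notation}
We write $\D=\{|t|<1\}$ and $\T=\partial\D$, and $k(t)=t/(1+t)^2$ for the Koebe function. Powers and arguments of $1+t$ and $1+t^n$ are the principal ones. Beyond elementary function theory, we use three textbook results.
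\begin{itemize}
\item \emph{Runge's theorem} \cite[Theorems~13.7 and~13.11]{Rudin}. A function holomorphic near a compact set with connected complement is a uniform limit of polynomials on that set. A function holomorphic on a simply connected domain in $\C$ is a locally uniform limit of polynomials there.
\item \emph{The starlikeness criterion} \cite[Theorem~2.10]{Duren}. If $G$ is holomorphic on $\D$, with $G(0)=0$, $G'(0)=1$ and $\re(tG'/G)>0$, then $G$ is univalent and starlike.
\item \emph{Koebe's quarter theorem} \cite[Theorem~2.3]{Duren}, needed only for Smale's upper bound. If $\psi$ is univalent on $\{|v|<r\}$ and $\psi(0)=0$, then every value omitted by $\psi$ has modulus at least $r|\psi'(0)|/4$.
\end{itemize}

\subsection*{Earlier work}
The first proof that $K^*>1$ was produced in 2026 by the model GPT-6 Astra; Adamczewski and Colbrook \cite{AC} explain and develop it. Building on that counterexample, Jatar and Ng \cite[Proposition~4.3]{JN} showed that $K^*>a$ follows from the existence of one normalized, locally univalent function $f$ on a closed analytic Jordan domain with $|f(z)/z|>a$ on the boundary. They deduced $K^*>1.1018$.

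Goel \cite{Goel} reached $4$ with $f=F\circ W^{-1}$, up to normalization. His $W$ is a univalent map of $\D$ that leads the $n$-th roots of $-1$, through the channels of a comb, to the tip of the Koebe slit. His $F$ is locally univalent, and near $\T$ it is large except close to those roots. It is a modification of $\int\exp(\zeta^n)\,d\zeta$, composed with the $n$-th root transform of a map onto a half strip. The main work in \cite{Goel} is to bound this complex integral from below along every side of the half strip.

From \cite{Goel} we keep the form $F\circ W^{-1}$, the idea of sending the $n$-th roots of $-1$ to the tip of the slit, and the model $\int\exp(\zeta^n)\,d\zeta$ with the bound $n/(n+1)$ for its asymptotic values. From \cite{JN} we keep the reduction and its perturbation $p+zq^m$. The two functions below are different from Goel's, and the reduction has a shorter proof; see Remark~\ref{rem:compare}.

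\subsection*{The idea of the proof}
We allow $F$ to have critical points, and require $|F/W|>a$ at those points as well as near $\T$. This lets us use a polynomial with nonnegative coefficients in place of an entire function, so that we only ever estimate integrals of nonnegative real functions. For positive integers $n$ and $N$ put
\begin{equation}\label{eq:F}
\xi(t):=\frac{t}{(1+t^n)^{2/n}},\qquad
F(t):=\int_0^{\xi(t)}\Bigl(1+\frac{n^3\zeta^n}{N}\Bigr)^{N}d\zeta .
\end{equation}
On $\T$ the function $\xi^n=k(t^n)$ is positive or infinite, and so $F$ is large on the \emph{whole} circle. The critical values of $F$ have modulus at least about $1$, whatever $N$ is. As $N\to\infty$, the critical points tend to the $n$-th roots of $-1$.

At these roots we want $|W|$ to be about $1/4$. It is easy to send them all to $\infty$ by a starlike function close to $k$, and a M\"obius map then moves $\infty$ to the place we want. For $\eps>0$ and $1<b<4^{1-2\eps}$ put
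\begin{equation}\label{eq:W}
G(t):=\frac{t}{(1+t)^{2-4\eps}\,(1+t^n)^{2\eps/n}},\qquad
W:=\frac{G}{1-bG}.
\end{equation}
Where $G=\infty$ we have $W=-1/b$, and $b$ may be taken close to $4$. Theorem~\ref{thm:main} will be deduced from the following property of this pair.

\begin{theorem}\label{thm:pair}
Let $\eps>0$ and $1<a<b<4^{1-2\eps}$. There are $n$ and $N$ for which $W$ is univalent on $\D$, and the set $\{t\in\D:|F(t)/W(t)|\le a\}$ is compact and contains no critical point of $F$.
\end{theorem}

\section{From holomorphic functions to polynomials}\label{sec:reduction}

Here is the reduction of Jatar and Ng, in a form that tolerates critical points and yields every large degree.

\begin{proposition}\label{prop:reduction}
Let $f$ be holomorphic on a simply connected domain $\Omega\subset\C$ containing $0$, with $f(0)=0$ and $f'(0)=1$, and let $a>1$. Suppose that $A:=\{z\in\Omega:|f(z)/z|\le a\}$ is compact and contains no critical point of $f$. Then $\liminf_{d\to\infty}K(d)\ge a$.
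\end{proposition}

\begin{proof}
\emph{Step 1: the polynomial $p$.} Take a compact set $X\subset\Omega$ with $A\subset\operatorname{int}X$. By Runge's theorem, $f(z)/z$ is a locally uniform limit of polynomials $h$, and we may arrange that $h(0)=1$. The derivatives of the polynomials $p:=zh$ then tend to $f'$ uniformly on $X$. So we can fix $h$ with
\begin{equation}\label{eq:p}
|h|>a\quad\text{on }\partial X,\qquad \max\{|h|-a,\ |p'|\}>0\quad\text{on }X,
\end{equation}
because $f(z)/z$ and $f'$ satisfy these strict inequalities on the same compact sets.

\emph{Step 2: the polynomial $q$.} Since $h(0)=1<a$, the polynomial $h$ is not constant. Hence $L:=\{z\in\C:|h(z)|\le a\}$ is compact, and its complement is connected by the maximum principle. As $L$ misses $\partial X$, the function equal to $0$ on $\operatorname{int}X$ and to $2$ off $X$ is holomorphic near $L$. A second use of Runge's theorem gives a polynomial $q$ with
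\begin{equation}\label{eq:q}
|q|<1\quad\text{on }L\cap X,\qquad |q|>1\quad\text{on }L\setminus X .
\end{equation}
In particular $|q(0)|<1$. Both sets in \eqref{eq:q} are compact, so small changes of $q$ are harmless. Adding a small multiple of $z$, we make $q$ nonconstant. Multiplying by a constant near $1$, we then ensure that none of its finitely many critical values has modulus $1$.

\emph{Step 3: a polynomial of degree $d$.} For $d>\deg p$ write $d=m\deg q+j$ with $1\le j\le\deg q$, and put
\[
u_d:=z^{j-1}q^m,\qquad H_d:=z\,(h+u_d).
\]
Then $\deg H_d=d$, $H_d(0)=0$, and $H_d'(0)=1+u_d(0)\to1$. It therefore suffices to show that, for large $d$, we have $|h+u_d|>a$ at every critical point of $H_d$. If this fails, then along some sequence $d\to\infty$ there are points $c_d$, converging to some $c\in\C\cup\{\infty\}$, with
\[
H_d'(c_d)=0,\qquad |h(c_d)+u_d(c_d)|\le a .
\]
Each of the three possible cases is contradictory.

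(i) Suppose that $|q(c)|<1$. Then $u_d\to0$ and $H_d'\to p'$ uniformly near $c$, so $c\in L$ and $p'(c)=0$. By \eqref{eq:q} we have $c\in X$, which contradicts \eqref{eq:p}.

(ii) Suppose that $|q(c)|=1$. Then $c\,q'(c)\ne0$, so the last factor in
\[
-p'(c_d)=u_d(c_d)\Bigl(j+m\,\frac{c_d\,q'(c_d)}{q(c_d)}\Bigr)
\]
tends to $\infty$. Thus $u_d(c_d)\to0$ and $c\in L$, which contradicts \eqref{eq:q}.

(iii) Suppose that $|q(c)|>1$ or $c=\infty$. Then $|u_d(c_d)|-|h(c_d)|\to\infty$, which contradicts the choice of $c_d$. Indeed, for finite $c$ this is clear, as $c\ne0$. For $c=\infty$ we eventually have $|u_d(c_d)|\ge|q(c_d)|^{\deg p}$, and the fixed polynomial $q^{\deg p}$ has larger degree than $h$.
\end{proof}

\section{The map $W$}\label{sec:W}

\begin{proposition}\label{prop:W}
Let $\eps>0$ and $1<b<4^{1-2\eps}$. For all large $n$, the function $W$ in \eqref{eq:W} is univalent on $\D$, with $W(0)=0$, $W'(0)=1$ and $|W|\le n/\eps$. Moreover $W(t)\to-1/b$ as $t^n\to-1$ with $t\in\D$.
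\end{proposition}

\begin{proof}
The hypothesis forces $\eps<1/2$. Since $\re\frac{u}{1+u}<\frac12$ for $u\in\D$,
\[
\re\frac{tG'(t)}{G(t)}=1-(2-4\eps)\re\frac{t}{1+t}-2\eps\re\frac{t^n}{1+t^n}>\eps .
\]
So $G$ is univalent, by the starlikeness criterion. We claim that, for large $n$,
\begin{equation}\label{eq:gap}
\Bigl|\frac1{G(t)}-b\Bigr|\ge\frac\eps n\qquad\text{for all }t=re^{i\theta}\text{ with }0<r<1,\ |\theta|\le\pi .
\end{equation}

First let $|\theta|\ge1/n$. Consider the branch
\[
\arg G(t)=\theta-(2-4\eps)\arg(1+t)-\frac{2\eps}{n}\arg(1+t^n).
\]
It equals $\theta$ at $\theta=0,\pm\pi$, and its derivative in $\theta$ is $\re(tG'/G)>\eps$. Hence $\eps/n\le|\arg G(t)|\le\pi$. So $1/G(t)$ lies outside the sector $\{|\arg w|<\eps/n\}$, and its distance from $b$ is at least $b\sin(\eps/n)$. As $b>1$, this exceeds $\eps/n$ for large $n$.

Now let $|\theta|<1/n$. Then $\re t^n>0$, so $|1+t^n|>1$ and
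\[
\frac1{|G(t)|}\ge\Bigl(\frac{|1+t|^2}{r}\Bigr)^{1-2\eps}
=\Bigl(r+\frac1r+2\cos\theta\Bigr)^{1-2\eps}
\ge\Bigl(2+2\cos\frac1n\Bigr)^{1-2\eps}.
\]
The right side tends to $4^{1-2\eps}>b$, so it exceeds $b+\eps/n$ for large $n$. This proves \eqref{eq:gap}.

Thus $W=1/(1/G-b)$ has no pole and is bounded by $n/\eps$. It is univalent, being a M\"obius image of $G$, and $W(t)=t+O(t^2)$ at $0$. Finally, $1/G(t)\to0$ as $t^n\to-1$, by \eqref{eq:W}.
\end{proof}

\section{The function $F$}\label{sec:F}

Put $v_n:=n^{-3/n}\,n/(n+1)$, and note that $v_n\to1$.

\begin{proposition}\label{prop:F}
For all $n,N\ge1$, the function $F$ in \eqref{eq:F} is holomorphic on $\D$, with $F(0)=0$ and $F'(0)=1$, and has the following properties.
\begin{enumerate}
\item[(a)] At each point of $\T$, $|F|$ has a limit in $[n^2/32,\infty]$.
\item[(b)] If $c\in\D$ and $F'(c)=0$, then $|1+c^n|^2<n^3/N$ and $|F(c)|\ge v_n$.
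\end{enumerate}
\end{proposition}

\begin{proof}
The function $F$ is a nonconstant polynomial in $\xi$, and the normalization is clear. If $\xi(t)^n=\pm x^n$ with $x>0$, then integrating along the segment from $0$ to $\xi(t)$ gives
\begin{equation}\label{eq:real}
|F(t)|=\left|\int_0^x\Bigl(1\pm\frac{n^3s^n}{N}\Bigr)^Nds\right| .
\end{equation}
For both signs we use Bernoulli's inequality, $(1+y/N)^N\ge\max\{0,1+y\}$ for $y\ge-N$.

(a) Let $t\in\T$. If $t^n=-1$, then $\xi$ tends to $\infty$ at $t$, and so does $F$. Otherwise $\xi$ and $F$ are continuous at $t$, and
\[
\xi(t)^n=\frac{t^n}{(1+t^n)^2}=\frac1{|1+t^n|^2}\ge\frac14 .
\]
So \eqref{eq:real} holds with the plus sign and $x^{n+1}\ge1/16$, and
\[
|F(t)|\ge\int_0^xn^3s^n\,ds\ge\frac{n^3}{16(n+1)}\ge\frac{n^2}{32}.
\]

(b) The derivative $\xi'(t)=(1-t^n)(1+t^n)^{-1-2/n}$ has no zero in $\D$, so $F'(c)=0$ means that $\xi(c)^n=-N/n^3$. This gives $|1+c^n|^2=n^3|c|^n/N<n^3/N$. Also \eqref{eq:real} holds at $c$ with the minus sign and $x=(N/n^3)^{1/n}\ge n^{-3/n}$, so
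\[
|F(c)|\ge\int_0^{n^{-3/n}}(1-n^3s^n)\,ds=v_n .\qedhere
\]
\end{proof}

\section{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Fix $n$ so large that Proposition~\ref{prop:W} applies, $\eps n/32>a$, and $bv_n>a$. For any $N$, the quotient $F/W$ is holomorphic on $\D$. By Propositions~\ref{prop:W} and~\ref{prop:F}(a), its modulus has lower limit at least $\eps n/32>a$ at every point of $\T$. Hence $\{|F/W|\le a\}$ is a compact subset of $\D$.

Since $1/b<v_n/a$, Proposition~\ref{prop:W} lets us choose $N$ so large that $|W(t)|<v_n/a$ whenever $t\in\D$ and $|1+t^n|^2<n^3/N$. By Proposition~\ref{prop:F}(b), we then have $|F/W|>a$ at every critical point of $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $1<a<4$, choose $\eps>0$ and $b$ with $a<b<4^{1-2\eps}$, and take $F$ and $W$ from Theorem~\ref{thm:pair}. Then $f:=F\circ W^{-1}$ satisfies the hypotheses of Proposition~\ref{prop:reduction} on $\Omega:=W(\D)$. Letting $a\to4$, we get $\liminf_{d\to\infty}K(d)\ge4$.

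It remains to recall why $S(p)\le4$ for every $p$ \cite{Smale}. Let $c$ be a critical point for which $r:=|p(c)|$ is least; we may assume that $r>0$. Then $p$ is a covering map over $\{|v|<r\}$, so on this disc it has an inverse branch fixing $0$. The branch is univalent and omits $c$. Koebe's theorem gives $|c|\ge r/(4|p'(0)|)$, and hence $S(p)\le4$.
\end{proof}

\section{Remarks}

\begin{remark}[What is no longer needed]\label{rem:compare}
We compare with version 3.10 of \cite{Goel}; we have not seen the expanded version announced there. Proposition~\ref{prop:F} takes the place of the six steps of \cite[Section~4]{Goel}. The half strip, the correcting factor in the integrand, the integration by parts with its error terms, and the control of the phase all disappear. Proposition~\ref{prop:W} replaces the comb map, its conjugation to the disc and its composition with a Koebe approximant by one formula. Proposition~\ref{prop:reduction} uses neither Hilbert's lemniscate theorem nor the potential theory and Riemann--Hurwitz count that accompany it. The reason is that we do not locate all critical points of $H_d$: those where $|H_d(z)/z|$ is large do no harm, so the shape of $\{|q|=1\}$ is irrelevant. Lastly, we obtain every large degree directly, as is also the case in \cite{AC}, and so we do not need the monotonicity of $K(d)$ \cite{Crane2006}.
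\end{remark}

\begin{remark}[Where the number 4 enters]
The M\"obius map in \eqref{eq:W} has its pole at $1/b$, so $G$ must omit this value. By Koebe's theorem this is impossible for $b>4$. The function $G(t)/t$ is the geometric mean of $k(t)/t$, $\xi(t)/t$ and $1$, with weights $1-2\eps$, $\eps$ and $\eps$. The first factor lets $b$ approach $4$, the second sends the $n$-th roots of $-1$ to $\infty$, and the third opens the gap \eqref{eq:gap}.
\end{remark}

\section{Discussion}

The supremum $K^*$ is attained in no degree, since $K(d)\le4^{(d-2)/(d-1)}$ \cite{BMN}. Like the proof in \cite{Goel}, ours gives no lower bound for the speed at which $K(d)$ approaches $4$. Admissible values of $n$ and $N$ can be read off from Sections~\ref{sec:W} and~\ref{sec:F}, so what is missing for such a bound is a quantitative version of Proposition~\ref{prop:reduction} for the pair \eqref{eq:F}, \eqref{eq:W}.

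\end{document}
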